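# Periodicity of irreducible modular and quantum characters from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Fiebig's periodicity theorem for the weight multiplicities of simple highest weight modules over Lusztig's quantum group. It applies the elementary inequality $\operatorname{ch}L(\lambda+\tau)\le \operatorname{ch}L(\lambda)\operatorname{ch}L(\tau)$ to both $\tau$ and $-\tau$, and it works over every field and at every root of unity. The theorem as originally stated is false for some roots of unity. We prove it for exactly those parameters for which it is true, and prove the sharp replacement for all the others.

## 1. Statements and earlier work

Let $R\ne\emptyset$ be a root system with simple roots $\Pi$, weight lattice $X$ and fundamental weights $\omega_\alpha$. Let $d_\alpha\in\{1,2,3\}$ be the usual minimal symmetrizing integers, and put $Q^+=\sum_{\alpha\in\Pi}\mathbb Z_{\ge0}\alpha$.

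Let $K$ be a field, $q\in K^\times$ and $q_\alpha=q^{d_\alpha}$. Put $p=\operatorname{char}K$ if this is positive, and $p=1$ otherwise. Let $U$ be Lusztig's divided power quantum group, specialized along $\mathbb Z[v,v^{-1}]\to K$, $v\mapsto q$. For any $\lambda\in X$, dominant or not, let $L(\lambda)$ be the simple $U$-module of type 1 with highest weight $\lambda$. Write
$$D_\lambda(\nu)=\dim L(\lambda)_{\lambda-\nu}\qquad(\nu\in Q^+).$$

Let $\sigma_l$ be the $l$-th cyclotomic polynomial. Theorem 1 of Fiebig [F1] asserts that $\sigma_l(q)=0$ implies
$$D_{\lambda+l\gamma}(\nu)=D_\lambda(\nu)\quad\text{for all }\lambda,\gamma\in X\text{ and all }\nu=\sum c_\alpha\alpha\text{ with }0\le c_\alpha<l.\tag{P}$$

**This assertion needs a correction.** Take $R=A_1$, $K=\mathbb C$, $q=i$ and $l=4$. The module $L(0)$ is trivial, so $D_0(2\alpha)=0$. But $e_\alpha^{[2]}f_\alpha^{[2]}$ acts on the highest weight vector of $L(4\omega_\alpha)$ by
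$${4\brack 2}=q^4+q^2+2+q^{-2}+q^{-4}=2,$$
so $D_{4\omega_\alpha}(2\alpha)\neq0$.

We prove the following two theorems.

**Theorem 1.** *Let $q$ be a root of unity, and let $s_\alpha$ be the multiplicative order of $q_\alpha^2$. For each $\alpha\in\Pi$ choose an integer $r_\alpha\ge0$ and put $N_\alpha=s_\alpha p^{r_\alpha}$. Set*
$$T=\{\tau\in X: N_\alpha\text{ divides }\langle\tau,\alpha^\vee\rangle\text{ for all }\alpha\in\Pi\},$$
$$B=\Big\{\sum c_\alpha\alpha\in Q^+: c_\alpha<N_\alpha\text{ for all }\alpha\in\Pi\Big\}.$$
*Then $D_{\lambda+\tau}(\nu)=D_\lambda(\nu)$ for all $\lambda\in X$, $\tau\in T$ and $\nu\in B$.*

**Theorem 2** (exact form of Fiebig's theorem). *Suppose that $\sigma_l(q)=0$. Let $l_0$ be the multiplicative order of $q$, and put $l_\alpha=l/\gcd(l_0,2d_\alpha)$.*

*(a) We have $D_{\lambda+l\gamma}(\nu)=D_\lambda(\nu)$ for all $\lambda,\gamma\in X$ and all $\nu=\sum c_\alpha\alpha$ with $0\le c_\alpha<l_\alpha$.*

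*(b) No bound $l_\alpha$ can be increased: equality fails for $\lambda=0$, $\gamma=\omega_\alpha$, $\nu=l_\alpha\alpha$.*

*(c) Statement (P) holds if and only if $l_0$ is odd and, when $R$ has a component of type $G_2$, prime to $3$.*

In particular, (P) holds for $q=1$ and $l=p^r$, for every root system and every prime $p$, including $2$ and $3$. This is the modular statement [F1, Theorem 2].

### Earlier proofs

There are two known routes to periodicity.

*Contravariant forms.* Fiebig [F1] realizes $L(\lambda)$ as a quotient of a space of root paths and proves congruences for the Gram matrices of a bilinear form. He notes that the case $q=1$, $l=p$ is implicit in the appendix of Jantzen's book [J]. The discrepancy with Theorem 2 arises in [F1, §5.2], where $v^{d_\alpha}-v^{-d_\alpha}$ and the quantum integers $[n]_\alpha$, $0<n<l$, are cancelled modulo $\sigma_l$. One of these is divisible by $\sigma_l$ when $\gcd(l,2d_\alpha)>1$.

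*Steinberg's theorem.* The shortest earlier deduction that I know is Andersen's [A, Corollary 3.10 and Remark 3.11]. He obtains the modular case by counting weights in Steinberg's tensor product theorem, which he first extends to non-dominant weights. His Theorem 3.4 gives the quantum case in the same way, under the restrictions on $l_0$ that appear in (c). It builds on work of Steinberg [St], Lusztig [L1] and Andersen–Mazorchuk [AM].

This second route rests on the Frobenius homomorphism and on the simplicity of a tensor product. Fiebig [F3] rederives both from binomial identities in simply laced type. In [F2] he shows, for $q=1$ and dominant $\gamma$, that tensoring with $L(p^r\gamma)$ gives equivalences between subquotients of category $\mathcal O$. For Steinberg's theorem with dominant weights at arbitrary roots of unity, see Negron [N, Theorem 8.7].

### What is new

The idea of tensoring with $L(\tau)$ and counting weights comes from the second route. The new observation is that **the tensor product need not be simple**. The module $L(\lambda+\tau)$ is always a subquotient of $L(\lambda)\otimes L(\tau)$, and this gives one inequality. Since $T$ is a group, the opposite inequality follows for free.

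The proof therefore needs no Steinberg or Curtis theorem, Frobenius homomorphism, small quantum group or contravariant form. It treats the modular, quantum and mixed cases together. I have also not found the sharp statement in Theorem 2 in the literature.

## 2. Standard facts

For $m\in\mathbb Z$ and $n\ge0$ put
$$[m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad {m\brack n}=\frac{[m][m-1]\cdots[m-n+1]}{[1][2]\cdots[n]}\in\mathbb Z[v,v^{-1}].$$
A subscript $\alpha$ means that $v$ is replaced by $v^{d_\alpha}$, or by $q_\alpha$ when we work over $K$. The identity $[m+1]=v^{-n}[m+1-n]+v^{m+1-n}[n]$ gives Pascal's rule
$${m+1\brack n}=v^{-n}{m\brack n}+v^{m+1-n}{m\brack n-1}\qquad(m\in\mathbb Z,\ n\ge1).\tag{1}$$

We use only three basic facts about $U$. They hold for every pair $(K,q)$; see [L2], [APW, §§0–1] and [A, §2].

**(S1) Highest weight modules.** We have $U=U^-U^0U^+$, where $U^+$ and $U^-$ are generated by the divided powers $e_\alpha^{[n]}$ and $f_\alpha^{[n]}$ ($\alpha\in\Pi$), of degrees $n\alpha$ and $-n\alpha$. In particular, the part of $U^+$ of degree $n\alpha$ is $Ke_\alpha^{[n]}$.

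A highest weight vector is a nonzero weight vector killed by all $e_\alpha^{[n]}$ with $n>0$. If its weight is $\lambda$, it generates a weight module with quotient $L(\lambda)$. We fix a highest weight vector $x_\lambda\in L(\lambda)_\lambda$. Then $L(\lambda)=U^-x_\lambda$, so each $D_\lambda(\nu)$ is finite and $D_\lambda(0)=1$.

**(S2) Tensor products.** The algebra $U$ is a Hopf algebra. The tensor product of two weight modules is a weight module, and weights add.

**(S3) The rank one formula.** With $m=\langle\lambda,\alpha^\vee\rangle$, we have
$$e_\alpha^{[n]}f_\alpha^{[n]}x_\lambda={m\brack n}_\alpha x_\lambda .$$
To check this, let $x$ be the generator of the Verma module over $\mathbb Q(v)$. The defining relation for $[e_\alpha,f_\alpha]$ gives
$$e_\alpha f_\alpha^nx=\sum_{j=0}^{n-1}[m-2j]_\alpha f_\alpha^{n-1}x=[n]_\alpha[m-n+1]_\alpha f_\alpha^{n-1}x.$$
Iterate and divide by $([1]_\alpha\cdots[n]_\alpha)^2$. The resulting identity lies in the integral form of the Verma module, so it specializes to $K$.

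## 3. Proof of Theorem 1

**Step 1. If $N_\alpha$ divides $m$ and $0<n<N_\alpha$, then ${m\brack n}_\alpha=0$ in $K$.**

This is a classical consequence of Gauss's binomial theorem. We give a proof that covers negative $m$ as well. Fix $\alpha$, and for $m\in\mathbb Z$ set
$$G_m=\sum_{n\ge0}q_\alpha^{\,n(m-1)}{m\brack n}_\alpha(-t)^n\in K[[t]].$$
Then $G_0=1$, and (1) says that $G_{m+1}=(1-q_\alpha^{2m}t)\,G_m$. Since $q_\alpha^2$ has order $s_\alpha$, any $s_\alpha$ consecutive factors $1-q_\alpha^{2m}t$ have product $1-t^{s_\alpha}$. So any $N_\alpha$ consecutive factors have product $(1-t^{s_\alpha})^{p^{r_\alpha}}=1-t^{N_\alpha}$. Hence
$$G_{kN_\alpha}=(1-t^{N_\alpha})^k\qquad\text{for all }k\in\mathbb Z.\tag{2}$$
The coefficient of $t^n$ on the right is zero for $0<n<N_\alpha$.

**Step 2. If $\tau\in T$ and $0\ne\eta\in B$, then $D_\tau(\eta)=0$.**

Let $\alpha\in\Pi$ and $0<n<N_\alpha$, and put $y=f_\alpha^{[n]}x_\tau$. No weight of $L(\tau)$ exceeds $\tau$. So the $\tau$-weight space of the submodule $Uy=U^-U^0U^+y$ is spanned by $e_\alpha^{[n]}y$. This vector is zero by (S3) and Step 1. Thus $Uy$ is a proper submodule of $L(\tau)$, and $y=0$.

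Now $L(\tau)_{\tau-\eta}$ is spanned by the vectors
$$f_{\alpha_j}^{[n_j]}\cdots f_{\alpha_1}^{[n_1]}x_\tau\qquad\text{with } j\ge1,\quad n_i>0,\quad \sum_i n_i\alpha_i=\eta.$$
As $\eta\in B$, we have $n_1<N_{\alpha_1}$. So the rightmost factor already kills $x_\tau$.

**Step 3. The inequality, used twice.**

Let $\lambda\in X$, $\tau\in T$ and $\nu\in B$. The vector $x_\lambda\otimes x_\tau$ has the largest weight of $L(\lambda)\otimes L(\tau)$, so it is a highest weight vector. By (S1), $L(\lambda+\tau)$ is a subquotient of $L(\lambda)\otimes L(\tau)$. Comparing the spaces of weight $\lambda+\tau-\nu$ gives
$$D_{\lambda+\tau}(\nu)\ \le\sum_{0\le\eta\le\nu}D_\lambda(\nu-\eta)\,D_\tau(\eta)\ =\ D_\lambda(\nu).\tag{3}$$
Indeed, every $\eta$ in the sum lies in $B$, so by Step 2 only $\eta=0$ contributes.

Since $-\tau\in T$, we may also apply (3) to the pair $(\lambda+\tau,-\tau)$. This gives $D_\lambda(\nu)\le D_{\lambda+\tau}(\nu)$. ∎

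## 4. Proof of Theorem 2

Write $l=l'p^r$ with $l'\neq0$ in $K$. In $K[v]$ the polynomial $\sigma_l$ is a power of $\sigma_{l'}$, whose roots have order exactly $l'$. Hence $l'=l_0$. The order of $q_\alpha^2=q^{2d_\alpha}$ is $s_\alpha=l_0/\gcd(l_0,2d_\alpha)$, so $l_\alpha=s_\alpha p^r$. We may therefore take $N_\alpha=l_\alpha$ in Theorem 1.

(a) Each $l_\alpha$ divides $l$, so $lX\subset T$ and Theorem 1 applies.

(b) The integer $k=l/l_\alpha$ divides $l_0$, so it is nonzero in $K$. By (2), the coefficient of $t^{l_\alpha}$ in $G_l$ is $-k$. Hence ${l\brack l_\alpha}_\alpha\ne0$, and (S3) gives $D_{l\omega_\alpha}(l_\alpha\alpha)\neq0$. On the other hand, $D_0(l_\alpha\alpha)=0$ because $L(0)$ is trivial.

(c) If $l_\alpha=l$ for all $\alpha$, then (a) is exactly (P). If $l_\alpha<l$ for some $\alpha$, then (b) is a counterexample to (P). So (P) holds if and only if $\gcd(l_0,2d_\alpha)=1$ for all $\alpha$. This is the stated condition, since $d_\alpha=3$ occurs precisely in components of type $G_2$. ∎
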